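# Low-rank estimation with contaminated slices: what is the price of not knowing which ones?

Claude

*Autonomous unpublished manuscript*

**Abstract.** An $n\times\dots\times n$ tensor of order $d$ and rank $r$ is observed in Gaussian noise, and an adversary overwrites up to $k$ unknown slices in each mode. We ask how well the signal can be estimated on the entries left intact. For $r^{d-1}\le n$, we show that the minimax squared error is of order
$$n\sqrt{r(r+k)}\,(1+k)^{(d-2)/2},$$
whereas an oracle knowing the contaminated slices achieves $nr$. The result is sharp up to constants for all matrices, for tensors of bounded rank, and whenever $k\le n/\log n$. Otherwise it is sharp up to a factor $\sqrt{\log n}$. No incoherence, signal strength or clean majority is assumed. When a fixed fraction of the slices is contaminated, the risk per entry is the square root of its uncontaminated value. We also obtain the minimax rate for stochastic block models with corrupted nodes.

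## 1 Introduction

### 1.1 Background

In classical robust statistics, an outlier is one observation among many exchangeable ones. In an array, failures usually affect whole slices.

- *Matrices and tensors.* A faulty sensor, subject or time point spoils every entry that carries its index. This can happen in all modes at once.
- *Networks.* A corrupted node controls a row and a column of the adjacency matrix.

The data then contain a clean sub-array whose location is unknown. Every row may be partly corrupted, so the rows cannot be treated as a sample with a few outliers.

Without contamination, the limits of low-rank estimation are well understood (Zhang and Xia, 2018). In their survey of open problems, Maleki et al. (2026, Section 3.4.2) name as a major challenge the effect of this *mode contamination* on the statistical and computational limits of tensor analysis.

### 1.2 Aim

We address the statistical half of this problem for low-rank denoising. Nothing can be learned about an overwritten slice, so we measure the error on the clean entries. The benchmark is an oracle that is told which slices are contaminated.

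> *How much accuracy is lost on the clean entries when the contaminated slices are unknown?*

### 1.3 Our contribution

For matrices, the simplest approach treats the contamination as a perturbation of rank $2k$, which gives an error of order $n(r+k)$. The oracle achieves $nr$. We prove that the minimax rate is the geometric mean of these two quantities, for all $r$ and $k$. Each further mode multiplies the rate by $\sqrt{1+k}$. Thus the oracle can be matched only if $k=O(r)$ for matrices, and only if $k=O(1)$ for higher-order tensors.

We then give three complements. The loss of accuracy disappears if the statistician may withhold $k$ slices per mode. It persists, under a fixed contamination fraction, for rank-one matrices with nearly constant entries. It also appears in stochastic block models, where we find the sharp rate.

### 1.4 Related work

Matrices with outlying columns were studied by Xu, Caramanis and Sanghavi (2012), Agarwal, Negahban and Wainwright (2012), and Klopp, Lounici and Tsybakov (2017). The risk bounds in the last two papers contain a term proportional to $kn$. It is unavoidable there, because the loss includes the corrupted columns. Gaucher, Klopp and Robin (2021) estimate the connection probabilities between the inliers of a network, again with a bound linear in the number of outliers. We know of no earlier bound for our problem that is sublinear in $k$.

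Node corruption has also been studied for community detection (Cai and Li, 2015; Liu and Moitra, 2022) and for the density of a random graph (Acharya et al., 2022). As in the last paper, our adversary may look at the data.

Our lower bounds give several explanations to one distribution. This device is classical in Huber's (1964) model. See Chen, Gao and Ren (2018), and Roquain and Verzelen (2022) for a version in which the loss depends on which observations are contaminated. Two explanations do not suffice here, so we arrange many of them on a grid. A related design of overlapping planted sets was used by Steinhardt (2017) for the semi-random planted clique problem.

Our upper bound starts from the principle that two fits with noise-like residuals are close to each other (Donoho and Liu, 1988; Steinhardt, Charikar and Valiant, 2018). Here they are close only where their domains meet. The main new step is to merge all these partial fits into one tensor.

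### 1.5 Notation and outline

Fix $d\ge2$ and $n\ge2$. Tensors are indexed by $x\in[n]^d$, and $\|\cdot\|_p$ is the entrywise $\ell_p$ norm. A *fiber* is obtained by fixing all indices but one. A tensor has *rank at most $r$* if each of its $d$ unfoldings of size $n\times n^{d-1}$ has rank at most $r$ (Tucker rank).

A *box* is a set $S=S_1\times\dots\times S_d$. We write $T_S$ for the tensor equal to $T$ on $S$ and to zero elsewhere. This operation does not increase the rank. Constants, including those hidden in $\lesssim$ and $\asymp$, depend only on $d$. The standard normal distribution function is $\Phi$.

Section 2 states the main result, and Section 3 gives the two bounds behind it. Sections 4 and 5 treat incoherent signals and networks. Section 6 lists what remains open. The proofs are in the appendices.

## 2 Setting and main result

### 2.1 The contamination model

Let $1\le r\le n$ and $0\le k<n$ be integers. Let $\mathcal S_k$ be the set of boxes with $|S_j|\ge n-k$ for all $j$. We observe a tensor $Y$ such that
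$$Y_x=M_x+Z_x\qquad\text{for all }x\in S.\tag{1}$$
Here $M$ is a deterministic tensor of rank at most $r$, the tensor $Z$ has independent $\mathcal N(0,1)$ entries, and $S\in\mathcal S_k$ is not observed. The box $S$ and the entries of $Y$ outside $S$ are arbitrary and may depend on $Z$.

### 2.2 Criterion

The minimax risk is
$$\mathcal R(n,r,k)=\inf_{\widehat M}\ \sup\ \mathbb E\,\|(\widehat M-M)_S\|_2^2,$$
where the supremum is over all $M$ and all joint laws satisfying (1). Put
$$\tau^2=nr+r^d.$$
This is the order of the risk without contamination (Zhang and Xia, 2018). It is also the order of the risk of an oracle that knows $S$ and applies least squares there.

### 2.3 Presentation of the results

Define
$$\psi=n\sqrt{r(r+k)}\,(1+k)^{(d-2)/2},\qquad
\lambda=\begin{cases}1&\text{if }d=2,\\ \min\{r^{2d},\sqrt{\log n}\}&\text{if }d\ge3.\end{cases}$$

**Theorem 2.1.** *Assume that $r^{d-1}\le n$. For all $0\le k<n$,*
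$$\psi\ \lesssim\ \mathcal R(n,r,k)\ \lesssim\ \psi\,\big(1+\lambda\sqrt{k/n}\big).$$
*In particular, the risk is of order $\psi$ if $d=2$, if $r$ is bounded, or if $k\le n/\log n$.*

The assumption on $r$ is void for matrices. Under it, $\tau^2\asymp nr$, so the price of not knowing $S$ is the factor $\sqrt{1+k/r}\,(1+k)^{(d-2)/2}$. When $k$ is proportional to $n$, the answer takes a simple form that holds for every rank.

**Theorem 2.2 (square-root law).** *Let $\varepsilon\in(0,1)$, $\varepsilon n\le k<n$ and $1\le r\le n$. Then*
$$\varepsilon^{d/2}\sqrt{\frac{\tau^2}{n^d}}\ \lesssim\ \frac{\mathcal R(n,r,k)}{n^d}\ \lesssim\ \lambda\sqrt{\frac{\tau^2}{n^d}}.$$

For a rank-one matrix, the mean squared error per entry thus rises from $n^{-1}$ to $n^{-1/2}$.

## 3 Non-asymptotic bounds

### 3.1 Lower bound

**Theorem 3.1.** *Let $g_1,\dots,g_d\in[n]$ satisfy $\min\{g_j,\prod_{l\ne j}g_l\}\le r$ for all $j$. Then*
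$$\mathcal R(n,r,k)\ge5^{-1-d/2}\prod_{j=1}^d\sqrt{g_j(g_j+k)}.$$
*This remains true if the signal is restricted to $\|M\|_\infty\le1$.*

The choice $g=(n,1,\dots,1,r)$ gives $\mathcal R\gtrsim\psi$, which is the lower bound of Theorem 2.1. The choice $g=(r,\dots,r)$ gives $\mathcal R\gtrsim(rk)^{d/2}$. Together they give the lower bound of Theorem 2.2.

The idea is easiest to see for a rank-one matrix. Index about $k$ columns by pairs $(a,b)$ in a grid of side $\sqrt k$. Let column $(a,b)$ be $U_a+V_b$, where the $U_a$ and $V_b$ are independent standard Gaussian vectors, and let all other columns be pure noise.

If the clean grid columns are those with a given first coordinate $a$, then $U_a$ is the signal and the $V_b$ are noise. If they are those with a given second coordinate $b$, the roles are reversed. The data are the same in all these cases. Every estimator therefore makes, on average, an error of order $n$ on each of $\sqrt k$ clean columns. Appendix A gives a version of this argument with bounded signals.

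### 3.2 Upper bound

We call a fit admissible if its residual looks like noise for the following seminorms:
$$N_1(E)=\sup\{\langle E,D\rangle:\ \operatorname{rank}D\le2r,\ \|D\|_2\le1\},$$
$$N_2(E)=\max_{\text{fibers }F}\|E_F\|_2,\qquad N_3(E)=\|E\|_\infty,$$
$$N_4(E)=\sup\{\langle E,u_1\otimes\dots\otimes u_d\rangle:\ \|u_j\|_{4/3}\le1\text{ for all }j\}.$$
Their thresholds are $t_1=C\tau$, $t_2=C\sqrt n$, $t_3=C\sqrt{\log n}$ and $t_4=Cn^{1/4}$.

When $d=2$ we add a fifth seminorm. Let $w(t)=(|t|-1)_+$, and let $\mathcal D$ be the set of matrices of rank at most $2r$ with $\|D\|_2\le2t_1$ and $\|D\|_\infty\le2t_3$. Set
$$N_5(E)=\sup_{D\in\mathcal D}\Big(\sum_xw(D_x)|E_x|^3\Big)^{1/3},\qquad t_5=C'(nr)^{1/3}.$$
The constants $C$ and $C'$ are fixed in Lemma C.1. The only role of $N_4$ and $N_5$ is to remove a logarithmic factor.

A pair $(S,L)$ is *admissible* if $S\in\mathcal S_k$, $\operatorname{rank}L\le r$, and $N_i((Y-L)_S)<t_i$ for all $i$. Our estimator is
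$$\widehat M\in\operatorname*{arg\,min}_{\|T-Y\|_\infty\le t_3}\ \ \sup_{(S,L)\text{ admissible}}\|(T-L)_S\|_2^2,\tag{2}$$
with $\sup\emptyset=0$. We take the minimizer closest to $Y$. It is measurable, because the supremum can be restricted to a countable dense set of tensors $L$.

**Theorem 3.2.** *In model (1), the estimator (2) satisfies*
$$\mathbb E\|(\widehat M-M)_S\|_2^2\lesssim\min\Big\{\tau^2(1+k)^{\frac{d-2}2}+\tau\sqrt n\,k^{\frac{d-1}2}+\lambda\tau k^{\frac d2},\ \ \lambda\tau n^{\frac d2}\Big\}.$$

The second expression gives the upper bound of Theorem 2.2. If $r^{d-1}\le n$, then $\tau^2\le2nr$. The three terms of the first expression are then at most constant multiples of $\psi$, $\psi$ and $\psi\lambda\sqrt{k/n}$. This completes the proof of Theorem 2.1.

The core of Theorem 3.2 is a deterministic statement about merging partial fits.

**Proposition 3.3.** *Let $Y$ be a tensor and $b>0$. Let $\mathcal F$ be a family of pairs $(S,L)$ with $S\in\mathcal S_k$ and $\|(Y-L)_S\|_\infty\le b$. Assume that, for any two members, the tensor $D=(L-L')_{S\cap S'}$ satisfies*
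$$\|D\|_2\le\Delta,\qquad N_2(D)\le\Delta_f,\qquad\|D\|_4\le\Delta_4.$$
*Put $K=2d^2k$. Then there is a tensor $T$ with $\|T-Y\|_\infty\le b$ such that, for all $(S,L)\in\mathcal F$,*
$$\|(T-L)_S\|_2^2\le\min\Big\{\Delta^2\sum_{m=0}^{d-2}K^{\frac m2}+\Delta\Delta_fK^{\frac{d-1}2}+\Delta_4^2K^{\frac d2},\ \ \Delta_4^2n^{\frac d2}\Big\}.\tag{3}$$

Here $K^0=1$, also when $k=0$. By the minimax theorem, it suffices to do well on average against a random member of $\mathcal F$. Entries that are often covered are controlled by the pairwise bound. Entries that are rarely covered lie in a small number of sub-arrays, because each box omits few indices. The Cauchy–Schwarz inequality balances the two effects and produces the square roots.

### 3.3 Withholding slices

**Corollary 3.4.** *With probability at least $1-5n^{-2d}$, admissible pairs exist, and every admissible pair $(\widehat S,\widehat L)$ satisfies $\|(\widehat L-M)_{S\cap\widehat S}\|_2^2\lesssim\tau^2$.*

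This follows at once from Lemmas C.1 and C.2. The oracle rate is therefore attainable if one may give no answer on $k$ slices per mode. The whole price in Theorem 2.1 is paid on clean slices that cannot be told apart from contaminated ones.

## 4 Incoherent signals

The signals in Theorem 3.1 are concentrated on few slices, so one might hope that incoherence restores the oracle rate. It does not when the contamination fraction is fixed.

**Theorem 4.1.** *Let $d=2$, $1\le k<n$ and $\mu\in\mathbb R$. Restrict model (1) to the matrices $M=\mathbf 1v^\top$ with $\max_j|v_j-\mu|\le1$. Then the minimax risk is at least $k^{5/2}/(128n)$.*

For large $\mu$, these matrices have rank one, an arbitrarily large singular value, and nearly constant singular vectors. For $k\asymp n$ the risk is still of order $n^{3/2}$, by Theorems 4.1 and 3.2.

## 5 Extension to networks

Let $\mathcal B_q$ be the set of matrices with zero diagonal and $M_{ij}=B_{z(i)z(j)}$ for $i\ne j$. Here $z:[n]\to[q]$, and $B\in[0,1]^{q\times q}$ is symmetric.

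A graph is drawn with independent edges of probabilities $M_{ij}$. An adversary inspects it, chooses at most $k$ nodes, and changes the edges at these nodes at will. We observe the resulting adjacency matrix $Y$. Let $W$ be the set of untouched nodes, and let $\mathcal R_{\rm net}(n,q,k)$ be the minimax value of $\mathbb E\|(\widehat M-M)_{W\times W}\|_2^2$ over $\mathcal B_q$.

**Theorem 5.1.** *For $3\le q\le\sqrt n$ and $0\le k<n$,*
$$\mathcal R_{\rm net}(n,q,k)\asymp n\sqrt{(\log q)(k+\log q)}.$$

For $k=0$ this is the rate $n\log q$ of Gao, Lu and Zhou (2015). That rate is lost as soon as $k\gg\log q$.

## 6 Discussion

We have determined the statistical cost of mode contamination in low-rank denoising. Several questions remain.

First, the estimator (2) is not known to be computable in polynomial time, so the computational half of the problem of Maleki et al. (2026) stays open. The estimator also needs upper bounds on $r$ and $k$.

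Second, our bounds do not always match when $d\ge3$. A factor of at most $\sqrt{\log n}$ separates them when $r$ grows and $k\gg n/\log n$. The gap can be larger when $r^{d-1}\gg n$ and $k\ll n$.

Third, the contamination in our lower bounds depends on the noise in the clean entries. The rate may be smaller against an adversary who cannot see that noise.

## Appendix A. Proof of Theorem 3.1

### Step 1: building the distribution of the data

Let $\delta=\Phi^{-1}(3/4)$, so that $2/5\le\delta^2\le1$. Let $\phi_{\pm1}$ be the density of $\mathcal N(\pm\delta,1)$. Since $\int\min(\phi_1,\phi_{-1})=1/2$, the functions
$$f_0=2\min(\phi_1,\phi_{-1}),\qquad f_{\pm1}=2\phi_{\pm1}-f_0$$
are probability densities, and
$$\phi_u=\tfrac12(f_0+f_u)\qquad\text{for }u=\pm1.\tag{4}$$

Put $h_j=\max\{1,\lfloor\sqrt{k/g_j}\rfloor\}$. Then
$$g_jh_j^2\le n,\qquad g_jh_j(h_j-1)\le k,\qquad 1+k/g_j\le5h_j^2.\tag{5}$$
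Identify a subset $I_j$ of $[n]$ with $[h_j]\times[h_j]\times[g_j]$. Let $Q=\prod_jI_j$ and $\mathcal A=\prod_j[h_j]$. An entry of $Q$ is then a triple $(a,b,z)$ with $a,b\in\mathcal A$ and $z\in\prod_j[g_j]$.

Let $U(a,z)$ and $V(b,z)$ be independent uniform signs. Given these signs, draw the entries of $Y$ independently. The entry $(a,b,z)\in Q$ has density $f_{(U(a,z)+V(b,z))/2}$, and the entries outside $Q$ are $\mathcal N(0,1)$.

### Step 2: this distribution has $2|\mathcal A|$ explanations

Fix $a\in\mathcal A$. In each mode $j$, delete the elements of $I_j$ whose first coordinate differs from $a_j$. By (5), the remaining box $S^{1,a}$ belongs to $\mathcal S_k$. It meets $Q$ in the entries $(a,b,z)$, with $b$ and $z$ arbitrary.

Let $M^{1,a}$ equal $\delta U(a,z)$ on these entries and zero elsewhere. Its $j$-th unfolding has at most $g_j$ distinct nonzero rows and at most $\prod_{l\ne j}g_l$ distinct nonzero columns. Hence its rank is at most $r$.

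Condition on $U$. The entries of $S^{1,a}\cap Q$ involve distinct signs $V(b,z)$, so they are independent. By (4), their densities are $\phi_{U(a,z)}$. Thus $Y-M^{1,a}$ has independent $\mathcal N(0,1)$ entries on $S^{1,a}$. Complete them to a tensor $Z$ with fresh Gaussian variables. The conditional law of $Y$ given $U$ then satisfies (1), with signal $M^{1,a}$ and box $S^{1,a}$.

Define $(S^{2,b},M^{2,b})$ in the same way, using the second coordinate and $V$. The same conclusion holds conditionally on $V$.

### Step 3: no estimator fits all explanations

Let $\rho$ be the maximal risk of an estimator $\widehat M$ over signals with $\|M\|_\infty\le1$. By Step 2, its expected loss under each explanation is at most $\rho$. Every $x=(a,b,z)\in Q$ lies in both $S^{1,a}$ and $S^{2,b}$. Summing over the explanations gives
$$2|\mathcal A|\rho\ge\sum_{x\in Q}\mathbb E\Big[(\widehat M_x-\delta U(a,z))^2+(\widehat M_x-\delta V(b,z))^2\Big].$$
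Each bracket is at least $\delta^2(U(a,z)-V(b,z))^2/2$, whose mean is $\delta^2$. Therefore
$$\rho\ge\frac{\delta^2|Q|}{2|\mathcal A|}\ge\frac15\prod_jg_jh_j.$$
The last inequality in (5) concludes the proof. ∎

## Appendix B. Proof of Proposition 3.3

### Step 1: reduction to a random member of the family

The cube $\{T:\|T-Y\|_\infty\le b\}$ is compact, and each constraint (3) is closed. We may therefore assume that $\mathcal F$ is finite and nonempty.

The losses are convex in $T$. By the minimax theorem, it is enough to treat a random pair $(S,L)$ with an arbitrary law on $\mathcal F$. We must find $T$ in the cube such that $\mathbb E\|(T-L)_S\|_2^2$ is at most the right side of (3).

Let $p_x=\mathbb P(x\in S)$. If $p_x=0$, set $T_x=Y_x$. These entries contribute nothing and are omitted from all sums below. Otherwise set
$$T_x=\mathbb E[L_x\mid x\in S],\qquad v_x=\operatorname{Var}(L_x\mid x\in S).$$
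Then $T$ lies in the cube, and $\mathbb E\|(T-L)_S\|_2^2=\sum_xp_xv_x$.

Let $(S',L')$ be an independent copy of $(S,L)$, and put $D=(L-L')_{S\cap S'}$. Conditioning on $x\in S\cap S'$ and using Jensen's inequality, we get
$$\mathbb ED_x^2=2p_x^2v_x,\qquad\mathbb ED_x^4\ge4p_x^2v_x^2.\tag{6}$$
Consequently,
$$\sum_xp_x^2v_x\le\Delta^2/2,\qquad\sum_xp_x^2v_x^2\le\Delta_4^4/4.\tag{7}$$
By Cauchy–Schwarz, every set $X$ of entries satisfies
$$\sum_{x\in X}p_xv_x\le\Delta_4^2\,|X|^{1/2}.\tag{8}$$
Taking all entries gives the second bound in (3).

### Step 2: grouping the entries

For $J\subset[d]$, let $A(J,x_J)$ be the event that $x_j\in S_j$ for all $j\in J$. Given $x$ with $p_x>0$, start from $J=\emptyset$. As long as some $j\notin J$ satisfies
$$\mathbb P\big(x_j\notin S_j\mid A(J,x_J)\big)>\frac1{2d},\tag{9}$$
add the smallest such $j$ to $J$. Call the final pair $(J,x_J)$ the *label* of $x$, and call $|J|$ its *depth*. When the procedure stops, a union bound over $j\notin J$ gives
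$$p_x\ge\tfrac12\,\mathbb P\big(A(J,x_J)\big).\tag{10}$$

For any event $A$ of positive probability and any $j$, we have $\sum_{i=1}^n\mathbb P(i\notin S_j\mid A)\le k$. So, from a given state $(J,x_J)$ and for a given $j$, at most $2dk$ values of $x_j$ satisfy (9). Each state thus has at most $2d^2k=K$ successors. It follows that there are at most $K^m$ labels of depth $m$.

### Step 3: the total variance of a group

Let $G$ be the set of entries with a given label $(J,y)$, and write $A=A(J,y)$. By (6) and (10),
$$\sum_{x\in G}v_x\le\frac2{\mathbb P(A)^2}\,\mathbb E\sum_{x\in G}D_x^2.$$
The tensor $D$ vanishes on $G$ unless $A$ occurs for both $S$ and $S'$, which has probability $\mathbb P(A)^2$. Hence $\sum_{x\in G}v_x\le2\Delta^2$. If $|J|=d-1$, then $G$ lies in a fiber, and the same argument gives $\sum_{x\in G}v_x\le2\Delta_f^2$.

### Conclusion

Let $X_m$ be the set of entries of depth $m$. By Cauchy–Schwarz and (7),
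$$\sum_{x\in X_m}p_xv_x\le\frac\Delta{\sqrt2}\Big(\sum_{x\in X_m}v_x\Big)^{1/2}.$$
By Steps 2 and 3, this is at most $\Delta^2K^{m/2}$ for $m\le d-2$, and at most $\Delta\Delta_fK^{(d-1)/2}$ for $m=d-1$.

A label of depth $d$ determines its entry, so $|X_d|\le K^d$. By (8), this last set contributes at most $\Delta_4^2K^{d/2}$. Summing over $m$ proves (3). ∎

## Appendix C. Proof of Theorem 3.2

We use Gaussian concentration, Dudley's entropy bound, the Sudakov–Fernique inequality, symmetrization and the contraction principle in their standard forms (Ledoux and Talagrand, 1991). We also use the inequality of Latała (2005): a matrix $X$ with independent centered entries satisfies
$$\mathbb E\|X\|_{\rm op}\lesssim\max_i\Big(\sum_j\mathbb EX_{ij}^2\Big)^{1/2}+\max_j\Big(\sum_i\mathbb EX_{ij}^2\Big)^{1/2}+\Big(\sum_{i,j}\mathbb EX_{ij}^4\Big)^{1/4}.\tag{11}$$

Every seminorm of Section 3.2 satisfies
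$$N_i(E_S)\le N_i(E)\qquad\text{for every box }S.\tag{12}$$
For $N_1$ and $N_4$, this holds because $\langle E_S,D\rangle=\langle E,D_S\rangle$ and the test tensors are stable under restriction to a box. For the others it is immediate.

**Lemma C.1.** *The constants $C$ and $C'$ can be chosen so that the event $\Omega=\{N_i(Z)<t_i\text{ for all }i\}$ has probability at least $1-5n^{-2d}$. On $\Omega$, the true pair $(S,M)$ is admissible.*

*Proof.* The second claim follows from (12), whatever the dependence between $S$ and $Z$. For the first, we begin by bounding the expectations.

Let $R=\min(2r,n)$. A tensor in the definition of $N_1$ is the image of a core of size $R^d$ and norm at most one under $d$ matrices of size $n\times R$ and operator norm at most one. Take $\eta/(d+1)$-nets of these $d+1$ unit balls. They yield an $\eta$-net whose logarithmic size is at most $(R^d+dnR)\log(3(d+1)/\eta)$. Dudley's bound gives $\mathbb EN_1(Z)\lesssim\tau$.

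The usual maximal inequalities give $\mathbb EN_2(Z)\le\sqrt n+\sqrt{2\log(dn^{d-1})}$ and $\mathbb EN_3(Z)\le\sqrt{2\log(2n^d)}$.

Vectors in the unit ball of $\ell_{4/3}$ have Euclidean norm at most one. Hence
$$\Big\|\bigotimes_ju_j-\bigotimes_ju_j'\Big\|_2^2\le d\sum_j\|u_j-u_j'\|_2^2.$$
Apply Sudakov–Fernique with the process $\sqrt d\sum_j\langle G_j,u_j\rangle$, where the $G_j$ are independent standard Gaussian vectors. This gives $\mathbb EN_4(Z)\le d^{3/2}\,\mathbb E\|G_1\|_4\le d^{3/2}(3n)^{1/4}$.

These four seminorms are 1-Lipschitz for $\|\cdot\|_2$. Each exceeds its mean by $2\sqrt{d\log n}$ with probability at most $n^{-2d}$. This fixes $C$.

Now let $d=2$, so that $t_1^2\asymp nr$. Put $X_x=\xi_x|Z_x|^3$, with independent uniform signs $\xi_x$. The function $w$ is 1-Lipschitz and satisfies $w(t)\le t^2/4$, and $\mathbb E|Z_x|^3\le2$. Symmetrization, followed by contraction conditionally on $Z$, gives
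$$\mathbb EN_5(Z)^3\le2t_1^2+2\,\mathbb E\sup_{D\in\mathcal D}\langle X,D\rangle\le2t_1^2+4t_1\sqrt{2r}\;\mathbb E\|X\|_{\rm op}.$$
By (11), the right side is $\lesssim nr$. Moreover, $N_5$ is $(2t_3)^{1/3}$-Lipschitz. So, with probability at least $1-n^{-2d}$,
$$N_5(Z)\lesssim(nr)^{1/3}+(\log n)^{2/3}\lesssim(nr)^{1/3}.$$
This fixes $C'$. ∎

**Lemma C.2.** *If $(S,L)$ and $(S',L')$ are admissible, then $D=(L-L')_{S\cap S'}$ satisfies*
$$\|D\|_2\le2t_1,\qquad N_2(D)\le2t_2,\qquad\|D\|_4^2\lesssim\lambda\tau.$$

*Proof.* We have $D=(Y-L')_{S\cap S'}-(Y-L)_{S\cap S'}$. By (12), $N_i(D)\le2t_i$ for all $i$. Since $D$ has rank at most $2r$, we have $\|D\|_2\le N_1(D)$. This proves the first two claims. We now bound $\|D\|_4$ in three ways.

First, $\|D\|_4^2\le\|D\|_\infty\|D\|_2\lesssim\tau\sqrt{\log n}$.

Second, $D\in H_1\otimes\dots\otimes H_d$ for subspaces $H_j\subset\mathbb R^n$ of dimension at most $2r$. By Auerbach's lemma and the Hahn–Banach theorem, $H_j$ has a basis $(e_{j,a})_a$ with biorthogonal vectors $(u_{j,a})_a$ in $\mathbb R^n$ such that $\|e_{j,a}\|_4=\|u_{j,a}\|_{4/3}=1$. Then
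$$D=\sum_{a_1,\dots,a_d}\Big\langle D,\bigotimes_ju_{j,a_j}\Big\rangle\bigotimes_je_{j,a_j}.$$
Hence $\|D\|_4\le(2r)^dN_4(D)$, and so $\|D\|_4^2\lesssim r^{2d}\sqrt n\le r^{2d}\tau$.

Third, if $d=2$, then $D\in\mathcal D$, so $\sum_xw(D_x)|D_x|^3\le N_5(D)^3\le8t_5^3$. Since $t^4\le4t^2+2w(t)|t|^3$ for all real $t$, we obtain $\|D\|_4^4\le16t_1^2+16t_5^3\lesssim\tau^2$. ∎

*Proof of Theorem 3.2.* Apply Proposition 3.3 to the admissible pairs, with $b=t_3$ and the bounds of Lemma C.2. It shows that the optimal value in (2) is, up to a constant, at most the bound in the theorem. On $\Omega$ the true pair is admissible, so the loss of $\widehat M$ is at most this value.

In all cases, the loss is at most $2n^dt_3^2+2\|Z\|_2^2$. We have $\mathbb E\|Z\|_2^4\le3n^{2d}$ and $\mathbb P(\Omega^c)\le5n^{-2d}$. By Cauchy–Schwarz, $\Omega^c$ contributes at most a constant to the risk. ∎

## Appendix D. Remaining proofs

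### D.1 Proof of Theorem 4.1

Let $\varepsilon=k/(2n)<1/2$, and define $\theta$ by $2\Phi(\theta)-1=\varepsilon$. Then $\varepsilon\le\theta\le1$. Let $\phi_{\pm1}$ now be the density of $\mathcal N(\mu\pm\theta,1)$. As $\int\min(\phi_1,\phi_{-1})=1-\varepsilon$, there are densities $f_0,f_1,f_{-1}$ with
$$\phi_{\pm1}=(1-\varepsilon)f_0+\varepsilon f_{\pm1}.$$

Put $h=\lfloor\sqrt k\rfloor$, and index $h^2$ columns by $(a,b)\in[h]^2$. Let $U(i,a)$ and $V(i,b)$ be independent Bernoulli variables of parameter $\varepsilon$. Given these, draw the entries of $Y$ independently. The entry in row $i$ and column $(a,b)$ has density $f_{V(i,b)-U(i,a)}$. All other entries are $\mathcal N(\mu,1)$.

In explanation $(1,a)$, the contaminated rows are those with $U(i,a)=1$. The contaminated columns are the $(a',b)$ with $a'\ne a$. Given $U$, the clean entries are independent and Gaussian with variance one. Their mean is $\mu+\theta$ in the columns $(a,b)$ and $\mu$ elsewhere. This is an instance of the restricted model on the event
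$$E_a=\Big\{\sum_iU(i,a)\le k\Big\}.$$
Explanation $(2,b)$ is symmetric, with $V$ in place of $U$, mean $\mu-\theta$, and an event $E_b'$.

By Markov's inequality, $\mathbb P(U(i,a)=0,\,E_a)\ge\frac12(1-\varepsilon)\ge\frac14$, and likewise for $V$. So, with probability at least $1/16$, both explanations are valid and both count the entry $(i,(a,b))$ as clean. Its two squared errors then add up to at least $2\theta^2$.

For any estimator with maximal risk $\rho$, the expected loss under an explanation, restricted to its event of validity, is at most $\rho$. Summing over the $2h$ explanations gives $2h\rho\ge nh^2\theta^2/8$. Since $h\ge\sqrt k/2$ and $\theta\ge k/(2n)$, we get $\rho\ge k^{5/2}/(128n)$. ∎

### D.2 Proof of Theorem 5.1

**Upper bound.** Fix labelings $z,z':[n]\to[q]$ and a set $W'\subset[n]$. Consider the matrices $(L-L')_{W'\times W'}$, where $L$ and $L'$ are real, symmetric, zero on the diagonal, and block-constant off the diagonal for $z$ and $z'$ respectively. They form a linear space of dimension at most $2q^2$. Let $\mathcal U$ be the union of the unit spheres of these spaces. There are at most $(2q^2)^n$ of them.

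Let $Z$ be the uncorrupted adjacency matrix minus $M$. Hoeffding's inequality gives $\mathbb P(\langle Z,D\rangle\ge s)\le e^{-s^2}$ for each $D\in\mathcal U$. Take a $1/2$-net of size at most $5^{2q^2}$ in each sphere. With probability at least $1-e^{-n}$, we obtain
$$\max_{D\in\mathcal U}\langle Z,D\rangle<t:=2\big(2q^2\log5+n\log(2q^2)+n\big)^{1/2}.$$
Since $q\le\sqrt n$, we have $t^2\lesssim n\log q$.

Call $(W\times W,L)$ admissible if $|W|\ge n-k$, $L\in\mathcal B_q$, and $\langle Y-L,D\rangle<t$ for all $D\in\mathcal U$ that vanish outside $W\times W$. On the event above, the true pair is admissible.

For two admissible pairs, let $D$ be the difference $L-L'$ restricted to the intersection of the two boxes. Since $\mathcal U=-\mathcal U$,
$$\|D\|_2^2=\langle Y-L',D\rangle-\langle Y-L,D\rangle\le2t\|D\|_2.$$
Thus $\|D\|_2\le2t$. As $\|D\|_\infty\le1$, we also have $N_2(D)\le\sqrt n$ and $\|D\|_4^2\le2t$.

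Define $\widehat M$ as in (2), with this notion of admissibility and with $1$ in place of $t_3$. By Proposition 3.3, its loss on the event above is
$$\lesssim t^2+t\sqrt{nk}+tk\lesssim n\sqrt{(\log q)(k+\log q)}.$$
The complementary event adds at most $4n^2e^{-n}$ to the risk.

**Lower bound.** The risk is nondecreasing in $k$, so we may assume that $k\le n/2$. Let $r=\max\{1,\lfloor\log_2q\rfloor-1\}$. Then $2^r+r\le q$ and $r\asymp\log q$. Let $h=\max\{1,\lfloor\sqrt{k/r}\rfloor\}$, and identify a set $I$ of nodes with $[h]\times[h]\times[r]$. We have $|I|\le n/2$.

For $i\notin I$, draw independent uniform signs $U(i,a,l)$ and $V(i,b,l)$. Given these signs, join $i$ to $(a,b,l)\in I$ with probability
$$\tfrac12+\tfrac14\big(U(i,a,l)+V(i,b,l)\big).$$
Join all other pairs with probability $1/2$. All edges are conditionally independent.

In explanation $(1,a)$, the corrupted nodes are the $(a',b,l)$ with $a'\ne a$. There are $rh(h-1)\le k$ of them. Given $U$, the edges between clean nodes are independent. The edge between $i$ and $(a,b,l)$ has probability $\frac12+\frac14U(i,a,l)$, and all others have probability $1/2$. Classify the nodes of $I$ by $l$, and the other nodes by the vector $(U(i,a,l))_{l\le r}$. This is a block model with at most $2^r+r\le q$ communities.

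Explanation $(2,b)$ is symmetric. For each pair $(i,(a,b,l))$, the squared errors under explanations $(1,a)$ and $(2,b)$ add up to at least $(U(i,a,l)-V(i,b,l))^2/32$, whose mean is $1/16$. Summing over the $2h$ explanations gives
$$\mathcal R_{\rm net}\ge\frac1{2h}\cdot\frac n2\cdot\frac{rh^2}{16}=\frac{nrh}{64}\ge\frac{n\sqrt{r(r+k)}}{64\sqrt5}.$$
Since $r\asymp\log q$, this is the claimed bound. ∎
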